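# The sharp Paneitz–Sobolev inequality on three-manifolds and a question of Hang and Yang

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the sharp Sobolev inequality for the Paneitz operator from the round three-sphere to every closed three-manifold whose conformal class contains a metric with $|Rc|\le R$. This includes all classes containing a metric of nonnegative Ricci curvature, and all classes of positive Yamabe invariant containing a metric of positive $Q$-curvature. The constant improves by the factor $|\pi_1(M)|^{-4/3}$, and equality characterizes space forms. We also prove that the infimum of the Paneitz energy is attained and that the second eigenvalue of the Paneitz operator is positive. This answers a question of Hang and Yang.

## 1. Introduction

Throughout, $(M,g)$ is a smooth closed connected Riemannian three-manifold, with volume $V_g$ and Yamabe invariant $Y(g)$. The $Q$-curvature and the Paneitz operator are
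$$Q=-\tfrac14\Delta R-2|Rc|^2+\tfrac{23}{32}R^2,\qquad
P\varphi=\Delta^2\varphi+\operatorname{div}\big(4Rc(\nabla\varphi)-\tfrac54R\nabla\varphi\big)-\tfrac12Q\varphi .$$
Let $\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of $P$, and let $E_g(\varphi)=\int\varphi P\varphi\,d\mu$, extended to $H^2(M)\subset C^{1/2}(M)$. Conformal covariance gives
$$E_{e^{-2u}g}(e^{-u/2}\varphi)=E_g(\varphi).\tag{1.1}$$
The Paneitz energy of a positive function $\varphi\in H^2(M)$ is
$$I_g(\varphi)=\|\varphi^{-1}\|_{L^6}^2\,E_g(\varphi).$$
If $\varphi$ is smooth and $\tilde g=\varphi^{-4}g$, then $I_g(\varphi)=I_{\tilde g}(1)=-\frac12V_{\tilde g}^{1/3}\int Q_{\tilde g}\,d\mu_{\tilde g}$. We call the class $[g]$ *round* if $(M,g)$ is conformally diffeomorphic to the standard $S^3$.

### Known results

Yang and Zhu [18] proved that $I(\varphi)\ge-\frac{15}{16}(2\pi^2)^{4/3}$ on the standard $S^3$. This is the main theorem of Hang and Yang's paper [13], which proves it by a perturbation method. The Liouville conjecture in [13] was proved by Zhang [19], extended to higher order operators by Hyder and Ngô [14], and proved in the optimal range by Li and Wei [16]. Case [2] proved the sharp inequality, with its equality cases, for Einstein three-manifolds with $R\ge0$.

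For general metrics, even the finiteness of $\inf I_g$ is an issue. Following [9], $P$ satisfies *condition P* if $E(\varphi)>0$ for every nonzero $\varphi\in H^2$ that vanishes somewhere. It satisfies *condition NN* if $E(\varphi)\ge0$ for all such $\varphi$. Condition P is known for non-round classes near the round one [12].

When $Y(g)>0$ and $Q>0$, Hang and Yang found a conformal metric of constant $Q$-curvature without minimizing $I_g$ [11]. Under the same assumptions they proved that attainment of $\inf I_g$, condition NN, and $\lambda_2>0$ are equivalent [12]. Whether these properties always hold is the open question that closes [13].

### New results

Put $\omega_M=2\pi^2/|\pi_1(M)|$, with $\omega_M=0$ if $\pi_1(M)$ is infinite.

**Theorem 1.** *Suppose that $[g]$ contains a metric with $|Rc|\le R$ everywhere.*

1. *For every positive $\varphi\in H^2(M)$,*
$$\|\varphi^{-1}\|_{L^6}^2\,E_g(\varphi)\ \ge\ -\frac{15}{16}\,\omega_M^{4/3}.\tag{1.2}$$
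*Equality holds if and only if $\varphi^{-4}g$ is a smooth metric of constant nonnegative sectional curvature.*
2. *Condition P holds unless $[g]$ is round. In all cases $\lambda_2>0$.*
3. *The infimum of $I_g$ is attained by a smooth positive function. In particular, $[g]$ contains a metric of constant $Q$-curvature.*

**Theorem 2.** *The hypothesis of Theorem 1 holds in each of the following cases:*

- *(a) $Rc_g\ge0$;*
- *(b) $R_g>0$ and $\int Q_g\,d\mu_g>0$;*
- *(c) $Y(g)>0$, $Q_g\ge0$ and $Q_g\not\equiv0$.*

In case (c) we have $E(1)<0$, so $\lambda_1<0<\lambda_2$. This answers the question of Hang and Yang.

Taking $\varphi=1$ in (1.2) gives a volume comparison theorem. Unlike the comparison for $Q$-curvature in [20, Section 5], it assumes no Ricci lower bound.

**Corollary 3.** *If $Y(g)>0$ and $Q_g\ge\frac{15}8$, then $\pi_1(M)$ is finite and $V_g\le2\pi^2/|\pi_1(M)|$. Equality holds if and only if $g$ has constant sectional curvature $1$.*

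Some positivity assumption is necessary, since hyperbolic metrics have $Q=\frac{15}8$ and violate (1.2). We do not decide whether $Y(g)\ge0$ alone suffices.

The proof rests on a Bochner formula that bounds $E$ from below by the $\sigma_2$-curvature of a suitable conformal metric. We choose that metric according to the test function, by solving a fully nonlinear equation. The idea of combining such equations with Bochner's formula comes from the four-dimensional work of Gursky and Viaclovsky [7].

## 2. Notation and quoted results

Write $J=R/4$, $A=Rc-Jg$ and $B=Rc-\frac R3g$. Thus $A$ is the Schouten tensor, $J$ is its trace, and $B$ is its trace-free part. Then
$$Q=-\Delta J-2|B|^2+\tfrac56J^2,\tag{2.1}$$
and for $h=e^{-2u}g$,
$$A_h=A_g+\nabla^2u+du\otimes du-\tfrac12|\nabla u|^2g.\tag{2.2}$$

For a symmetric two-tensor $W$ with trace-free part $\mathring W$, set
$$\sigma_2(W)=\tfrac13(\operatorname{tr}W)^2-\tfrac12|\mathring W|^2,\qquad T(W)=(\operatorname{tr}W)g-W .$$
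We write $\sigma_2(g^{-1}W)$ when the metric needs to be specified, and $\sigma_2(h)=\sigma_2(h^{-1}A_h)$. So $\sigma_2(h)=e^{4u}\sigma_2(g^{-1}A_h)$ for $h=e^{-2u}g$.

For $m\ge1$ define an open convex cone and a function on it by
$$\mathcal C_m=\Big\{W:\ |\mathring W|<\sqrt{\tfrac23}\,m\operatorname{tr}W\Big\},\qquad
F_m(W)=\Big(\tfrac23m^2(\operatorname{tr}W)^2-|\mathring W|^2\Big)^{1/2}.$$
The function $F_m$ is a Lorentzian norm, so it is concave on $\mathcal C_m$. We have
$$|\mathring W(X,X)|\le\sqrt{\tfrac23}\,|\mathring W||X|^2.\tag{2.3}$$
Hence the derivative $F_m^{ij}=F_m^{-1}\big(\frac23m^2(\operatorname{tr}W)g-\mathring W\big)^{ij}$ is positive definite on $\mathcal C_m$, and its trace is at least $1$. Also $T(W)>0$ on $\mathcal C_1$.

A metric is *$m$-pinched* if $A\in\mathcal C_m$ everywhere. It is *admissible* if it is $1$-pinched, that is, if $J>0$ and $\sigma_2>0$. The condition $|Rc|\le R$ is equivalent to $A\in\overline{\mathcal C_4}$.

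Besides standard elliptic theory and the known round case, we use three results.

**[TW]** (Trudinger–Wang [17, Theorems A and C].) *Suppose $[g]$ is not round and contains an admissible metric.*

- *(i) The functions $u$ with $\max u=0$ and $e^{-2u}g$ admissible form a bounded subset of $C^{1/2}(M)$.*
- *(ii) For every smooth $f>0$ there are an admissible $h\in[g]$ and a constant $\lambda>0$ with $\sigma_2(g^{-1}A_h)=\lambda f$.*

**[GV]** (Gursky–Viaclovsky [8, Theorem 1.3], based on Bray's volume comparison [1].) *Every admissible metric $h$ satisfies $V_h^{4/3}\min\sigma_2(h)\le\frac34\omega_M^{4/3}$.*

**[HY]** (Hang–Yang [10, Section 2].) *Suppose $Y(g)>0$. Let $G$ be the Green's function of $-8\Delta+R$, and let $H=(256\pi^2G)^{-1}$, extended by zero on the diagonal. Put $\Gamma(x,y)=H(x,y)\,|Rc_{G(x,\cdot)^4g}|_g^2(y)\ge0$. Then $\Gamma(x,\cdot)\in L^1$, and for all smooth $\phi$,*
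$$\int H(x,y)P\phi(y)\,d\mu(y)=-\phi(x)+\int\Gamma(x,y)\phi(y)\,d\mu(y).\tag{2.4}$$

## 3. Two integral identities

We write $\mathring\nabla^2\psi$ for the trace-free Hessian.

**Lemma 4.** *For any metric, any $a>0$, $b\in\mathbb R$ and $\psi\in H^2$,*
$$\begin{aligned}
E(\psi)=\int\Big\{&\frac{3a}2\Big|\mathring\nabla^2\psi+\frac b{2a}\psi B\Big|^2+(1-a)(\Delta\psi)^2+(1-b)J\psi\Delta\psi\\
&+\frac{2+6a-3b}3J|\nabla\psi|^2-\frac{8-3a-3b}2B(\nabla\psi,\nabla\psi)\\
&+\Big[\Big(1-\frac{3b^2}{8a}\Big)|B|^2-\frac5{12}J^2\Big]\psi^2\Big\}\,d\mu .
\end{aligned}\tag{3.1}$$
*In particular, for $a=b=1$,*
$$E(\psi)=\int\Big\{\tfrac32\big|\mathring\nabla^2\psi+\tfrac12\psi B\big|^2+J|\nabla\psi|^2+T(A)(\nabla\psi,\nabla\psi)-\tfrac54\sigma_2(A)\psi^2\Big\}\,d\mu.\tag{3.2}$$

*Proof.* We may assume that $\psi$ is smooth. By (2.1) and integration by parts,
$$E(\psi)=\int(\Delta\psi)^2+J\psi\Delta\psi-4B(\nabla\psi,\nabla\psi)+\tfrac23J|\nabla\psi|^2+\big(|B|^2-\tfrac5{12}J^2\big)\psi^2 .$$
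Bochner's formula gives
$$0=\int|\mathring\nabla^2\psi|^2-\tfrac23(\Delta\psi)^2+B(\nabla\psi,\nabla\psi)+\tfrac43J|\nabla\psi|^2.\tag{3.3}$$
Testing the Bianchi identity $\operatorname{div}B=\frac23dJ$ against $\psi\nabla\psi$ gives
$$0=\int\psi\langle B,\mathring\nabla^2\psi\rangle+B(\nabla\psi,\nabla\psi)-\tfrac23J\big(\psi\Delta\psi+|\nabla\psi|^2\big).\tag{3.4}$$
Add $\frac{3a}2$ times (3.3) and $\frac{3b}2$ times (3.4) to $E(\psi)$, and complete the square. For (3.2), use $T(A)=\frac23Jg-B$. ∎

Let $h=e^{-2u}g$ be admissible, let $\varphi\in H^2$, and put $\psi=e^{-u/2}\varphi$. Applying (3.2) in the metric $h$ and using (1.1), we obtain our basic inequality:
$$E_g(\varphi)\ge\int\Big(\tfrac32\big|\mathring\nabla_h^2\psi+\tfrac12\psi B_h\big|_h^2+J_h|\nabla\psi|_h^2\Big)d\mu_h-\frac54\int\sigma_2(g^{-1}A_h)\,\varphi^2\,d\mu_g.\tag{3.5}$$

The next lemma is a form of an identity used in [3, 6].

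**Lemma 5.** *Let $W=A_{e^{-2u}g}$ and $D=\int\big(\sigma_2(W)-\sigma_2(A)\big)d\mu$, where all operations refer to $g$. Then*
$$D=\int\big[\tfrac16T(A)+\tfrac13T(W)\big](\nabla u,\nabla u)+\tfrac1{12}|\nabla u|^4,\tag{3.6}$$
$$D=\int\big(\tfrac1{12}\operatorname{tr}W+\tfrac14J\big)|\nabla u|^2-\tfrac12\mathring W(\nabla u,\nabla u)+\tfrac18|\nabla u|^4.\tag{3.7}$$

*Proof.* Put $U=W-A$ and $\gamma=|\nabla u|^2$. Then $\sigma_2(W)=\sigma_2(A)+\langle T(A),U\rangle+\sigma_2(U)$. Since $T(A)$ is divergence free and has trace $2J$,
$$\int\langle T(A),U\rangle=\int T(A)(\nabla u,\nabla u)-J\gamma .$$
Also
$$2\sigma_2(U)=(\Delta u)^2-|\nabla^2u|^2-2\nabla^2u(\nabla u,\nabla u)-\tfrac12\gamma^2.$$
We use Bochner's formula, the relation $Rc=2Jg-T(A)$, and the identity $2\int\nabla^2u(\nabla u,\nabla u)=-\int\gamma\Delta u$. They give
$$D=\int\tfrac12T(A)(\nabla u,\nabla u)+\tfrac12\gamma\Delta u-\tfrac14\gamma^2,$$
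$$\int T(W)(\nabla u,\nabla u)=\int T(A)(\nabla u,\nabla u)+\tfrac32\gamma\Delta u-\gamma^2 .$$
Eliminating $\int\gamma\Delta u$ gives (3.6). Eliminating $T(A)$ instead gives
$$D=\int\tfrac12T(W)(\nabla u,\nabla u)-\tfrac14\gamma\Delta u+\tfrac14\gamma^2.$$
Substituting $\Delta u=\operatorname{tr}W-J+\frac12\gamma$ and $T(W)=\frac23(\operatorname{tr}W)g-\mathring W$ gives (3.7). ∎

## 4. Classes containing an admissible metric

In this section $[g]$ is not round and contains an admissible metric. For admissible $h\in[g]$ define the scale-invariant quantities
$$\mathcal S(h)=V_h^{1/3}\int\sigma_2(h)\,d\mu_h,\qquad\mathcal T(h)=\Big(\int\sigma_2(h)^{3/4}d\mu_h\Big)^{4/3}.$$
Hölder's inequality gives $\mathcal T\le\mathcal S$. For any $g'\in[g]$, direct substitution shows that
$$\sigma_2(g'^{-1}A_h)\equiv\lambda\quad\Longrightarrow\quad\mathcal T(h)=\lambda V_{g'}^{4/3}.\tag{4.1}$$

We first replace the minimum in [GV] by an average.

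**Proposition 6.** *Every admissible $h\in[g]$ satisfies $\mathcal S(h)\le\frac34\omega_M^{4/3}$.*

*Proof.* We may assume that $g$ is admissible. By (3.6), any two admissible metrics $h,h'\in[g]$ satisfy
$$\int\sigma_2(h)\,d\mu_h\le\int\sigma_2(h^{-1}A_{h'})\,d\mu_h.\tag{4.2}$$
For $h=e^{-2v}g$ and $h'=g$, the right side is $\int e^v\sigma_2(g)\,d\mu_g$. By [TW](i), the supremum $S$ of $\mathcal S$ over admissible metrics in $[g]$ is therefore finite.

Choose admissible $h_k$ with $\mathcal S(h_k)\to S$. By [TW](ii) there are admissible metrics $h_k'=e^{-2u_k}h_k$ such that $\sigma_2(h_k^{-1}A_{h_k'})$ is a constant $c_k$. By (4.1) and (4.2),
$$\mathcal S(h_k)\le c_kV_{h_k}^{4/3}=\mathcal T(h_k')\le\mathcal S(h_k')\le S .$$
Put $d\nu_k=V_{h_k}^{-1}d\mu_{h_k}$. Since $\sigma_2(h_k')=c_ke^{4u_k}$, we get
$$\Big(\int e^{-3u_k}d\nu_k\Big)^{1/3}\int e^{u_k}d\nu_k=\frac{\mathcal S(h_k')}{\mathcal T(h_k')}\longrightarrow1 .$$

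By [TW](i), after rescaling and passing to a subsequence, the conformal factors of $h_k$ and $h_k'$ converge uniformly to positive functions. Thus $u_k\to u$ uniformly, and $\nu_k$ converges to a probability measure $\nu$ with positive continuous density. In the limit,
$$\int e^{-3u}d\nu=\Big(\int e^ud\nu\Big)^{-3}.$$
This is equality in Jensen's inequality for the strictly convex function $t^{-3}$, so $u$ is constant.

It follows that $\max\sigma_2(h_k')/\min\sigma_2(h_k')\to1$. By [GV],
$$S=\lim\mathcal S(h_k')=\lim V_{h_k'}^{4/3}\min\sigma_2(h_k')\le\tfrac34\omega_M^{4/3}.\qquad∎$$

**Proposition 7.** *Inequality (1.2) holds. If equality holds, then $\varphi^{-4}g$ is smooth and has constant positive curvature.*

*Proof.* By density it suffices to prove the inequality for smooth $\varphi$. Replacing $g$ by $\varphi^{-4}g$, we may take $\varphi=1$.

By [TW](ii), choose an admissible $h=e^{-2u}g$ with $\sigma_2(g^{-1}A_h)\equiv\lambda$. Then (3.5), (4.1) and Proposition 6 give
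$$I_g(1)=V_g^{1/3}E_g(1)\ge-\tfrac54\lambda V_g^{4/3}=-\tfrac54\mathcal T(h)\ge-\tfrac{15}{16}\omega_M^{4/3}.$$

A positive $\varphi\in H^2$ giving equality is a minimizer. It therefore solves $P\varphi=c\varphi^{-7}$ and is smooth, so we may again take $\varphi=1$. The first integral in (3.5) must then vanish. Since $J_h>0$, the function $\psi=e^{-u/2}$ is constant, and then $B_h=0$. Hence $g$ is Einstein with positive scalar curvature, which in dimension three means constant positive curvature. ∎

**Proposition 8.** *Condition P holds.*

*Proof.* Let $0\ne\varphi\in H^2$ with $\varphi(p)=0$, and let $0<\varepsilon<1$. Below, $c$ and $C$ denote positive constants independent of $\varepsilon$.

Since $\varphi$ is continuous, there is a smooth $\eta\ge0$ with $\int\eta\,d\mu_g=1$ and $\int\eta\varphi^2d\mu_g\le\varepsilon$. By [TW] there are $\lambda>0$ and an admissible $h=e^{-2u}g$ with
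$$\sigma_2(g^{-1}A_h)=\lambda(\eta+\varepsilon),\qquad\|u\|_{C^{1/2}}\le C .$$
By Proposition 6,
$$\lambda\le\int\sigma_2(g^{-1}A_h)\,d\mu_g\le C\,\mathcal S(h)\le C.$$
Moreover $J_h\ge\sqrt{3\sigma_2(h)}\ge c\sqrt{\lambda\varepsilon}$.

As $\varepsilon$ varies, the functions $\psi=e^{-u/2}\varphi$ stay in a compact subset of $C^0(M)$ whose elements vanish at $p$ but not identically. This set contains no constant function. Poincaré's inequality therefore gives $\int|\nabla\psi|^2d\mu_g\ge c$. Now (3.5) yields
$$E_g(\varphi)\ge c\sqrt{\lambda\varepsilon}-C\lambda\varepsilon .$$
Since $0<\lambda\le C$, the right side is positive for small $\varepsilon$. ∎

## 5. Classes containing no admissible metric

The following lemma uses the continuity method of [7]; see also [3, 5]. We include the proof because we need a $C^2$ bound that survives degeneration of the equation. The estimate follows the method of Chen [4].

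**Lemma 9.** *Let $1\le m'<m''$. Suppose that $g$ is $m''$-pinched and that $[g]$ contains no $m'$-pinched metric. Then there are $m_k\in[m',m'']$ and smooth functions $u_k$, bounded in $C^2$, such that $h_k=e^{-2u_k}g$ is $m_k$-pinched and $F_{m_k}(A_{h_k})\to0$ uniformly.*

*Proof.* All operations refer to $g$. Put $f=F_{m''}(A_g)>0$. For $m\in[m',m'']$ consider the equation
$$F_m(W)=fe^u,\qquad W=A_{e^{-2u}g}\in\mathcal C_m.\tag{5.1}$$
We claim that smooth solutions satisfy, uniformly in $m$,
$$u\le C,\qquad|\nabla u|+|\nabla^2u|\le C.\tag{5.2}$$

At a maximum of $u$ we have $\operatorname{tr}W\le J$, which gives the first bound.

For the second, put $N=1+|\nabla^2u|+|\nabla u|^2$. We have $\operatorname{tr}W=J+\Delta u-\frac12|\nabla u|^2>0$ and $|W|\le C\operatorname{tr}W$. Consequently
$$N\le C\big(1+(\Delta u)_+\big).\tag{5.3}$$
Let $x$ be a maximum point of $K=\Delta u+|\nabla u|^2$. Let $\mathcal D=\Delta+2\nabla_{\nabla u}$, acting on tensors. Commuting derivatives gives
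$$\mathcal D(du)=dK+Rc(\nabla u,\cdot),\qquad K_{ij}=\mathcal Du_{ij}+2u_{il}u_{jl}+O(N).$$
At $x$ we have $dK=0$, so
$$\mathcal D(u_iu_j)=2u_{il}u_{jl}+O(N),\qquad\mathcal D|\nabla u|^2=2|\nabla^2u|^2+O(N).$$
By (2.2), at $x$,
$$\mathcal DW_{ij}=K_{ij}-|\nabla^2u|^2g_{ij}+O(N).$$
Using $u\le C$, the concavity of $F_m$, and $(K_{ij})\le0$, we find
$$-CN\le\mathcal D(fe^u)\le F_m^{ij}\,\mathcal DW_{ij}\le\big(F_m^{ij}g_{ij}\big)\big(-|\nabla^2u|^2+CN\big).$$
Since $F_m^{ij}g_{ij}\ge1$, this and (5.3) give $|\nabla^2u|^2\le CN\le C(1+|\nabla^2u|)$ at $x$. Hence $K(x)\le C$. So $\Delta u\le C$ everywhere, and (5.3) proves (5.2).

Let $\Sigma$ be the set of $m\in[m',m'']$ for which (5.1) has a smooth solution. It contains $m''$, with $u=0$, and it does not contain $m'$. It is relatively open, because the linearized operator is elliptic with zeroth order coefficient $-fe^u<0$. So $\Sigma$ is not closed, and there are $m_k\in\Sigma$ converging to a point outside $\Sigma$. Let $v_k$ be corresponding solutions.

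Suppose $\max v_k$ were bounded below along a subsequence. By (5.2), these solutions would be bounded in $C^2$ and the equations would be uniformly elliptic along them. The Evans–Krylov and Schauder estimates would then give a solution for the limiting parameter, a contradiction.

Hence $\max v_k\to-\infty$, and $u_k=v_k-\max v_k$ has the required properties. ∎

**Proposition 10.** *If $[g]$ contains a $4.05$-pinched metric but no admissible metric, then $P$ is positive definite.*

*Proof.* We may assume that $g$ is $4.05$-pinched. Suppose that a first eigenfunction $\varphi$ has $E_g(\varphi)\le0$.

Take $h_k=e^{-2u_k}g$ from Lemma 9 with $m'=1$ and $m''=4.05$. Passing to a subsequence, assume $m_k\to m\in[1,4.05]$. The curvatures $J_k>0$ and $B_k$ of $h_k$ are uniformly bounded, and
$$|B_k|_{h_k}^2=\tfrac23m^2J_k^2+o(1)\quad\text{uniformly}.\tag{5.4}$$

*Step 1: choice of parameters.* Apply (3.1) in the metric $h_k$ to $\psi_k=e^{-u_k/2}\varphi$, with $(a,b)$ taken from the table below. When $a<1$, use
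$$(1-a)(\Delta\psi)^2+(1-b)J\psi\Delta\psi\ge-\frac{(b-1)^2}{4(1-a)}J^2\psi^2.$$
In each row $8-3a-3b>0$. By (2.3) and (5.4),
$$0\ge\int\Big\{\frac{3a}2\Big|\mathring\nabla^2\psi_k+\frac b{2a}\psi_kB_k\Big|^2+\frac\alpha3J_k|\nabla\psi_k|^2+\frac\beta{12}J_k^2\psi_k^2\Big\}d\mu_{h_k}-o(1),\tag{5.5}$$
where
$$\alpha=2+6a-3b-m(8-3a-3b),\qquad\beta=m^2\Big(8-\frac{3b^2}a\Big)-5-\frac{3(b-1)^2}{1-a}.$$
The last term of $\beta$ is omitted when $a=b=1$.

| range of $m$ | $a$ | $b$ | $\alpha$ | $\beta$ |
|---|---|---|---|---|
| $1\le m<5/2$ | $1$ | $1$ | $5-2m$ | $5m^2-5$ |
| $5/2\le m<10/3$ | $0.96$ | $4/3$ | $3.76-1.12m$ | $\frac{22}9m^2-\frac{40}3$ |
| $10/3\le m\le4.05$ | $0.96$ | $1.42$ | $3.5-0.86m$ | $1.69875m^2-18.23$ |

All decimals are exact. Checking the endpoints shows that $\alpha>0$ and $\beta\ge0$ throughout each range. So the integrals of the first two terms in (5.5) tend to zero.

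*Step 2: passage to the limit.* Along a subsequence, $u_k\to u$ in $C^1$ and weak-$*$ in $W^{2,\infty}$. Put $h=e^{-2u}g$ and $\psi=e^{-u/2}\varphi\in W^{2,\infty}$. The curvature of $h$ is defined almost everywhere by (2.2).

The quantities $J_k$, $B_k$ and $\nabla_{h_k}^2\psi_k$ are affine in $\nabla^2u_k$, with uniformly convergent coefficients. They therefore converge weak-$*$ to the corresponding quantities for $h$. Closed convex constraints persist under such limits. Thus, almost everywhere and in the metric $h$,
$$A\in\overline{\mathcal C_{4.05}},\qquad J|\nabla\psi|^2=0,\qquad\mathring\nabla^2\psi+\tfrac b{2a}\psi B=0 .$$

Almost everywhere on $\{\nabla\psi\ne0\}$ we get $J=0$, and hence $B=0$. Almost everywhere on $\{\nabla\psi=0\}$ we have $\nabla^2\psi=0$, because $\nabla\psi$ is Lipschitz. In both cases
$$\mathring\nabla^2\psi=0,\qquad\psi B=0,\qquad B(\nabla\psi,\nabla\psi)=J|\nabla\psi|^2=0 .$$

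Formula (3.3) holds for $(h,\psi)$, by smooth approximation of $u$ in $C^1\cap W^{2,2}$. It gives $\Delta_h\psi=0$, so $\psi$ is a nonzero constant. Hence $e^{u/2}=\varphi/\psi$ is smooth and $B=0$.

So $h$ is a smooth Einstein metric. Its constant scalar curvature is positive, because $R_g>0$. Thus $h$ is admissible, a contradiction. ∎

## 6. Proof of Theorem 1

**Lemma 11.** *If $|Rc_g|\le R_g$ and $g$ is not flat, then $[g]$ contains a $4.05$-pinched metric.*

*Proof.* We have $A_g\in\overline{\mathcal C_4}$, and the open set $\{R>0\}$ is nonempty. Choose a Morse function $v$ whose critical points all lie in this set. This is possible because a diffeomorphism of $M$ can move any finite set into it. For small $\tau>0$, the compact set $Z=\{R\le\tau\}$ contains no critical point of $v$.

On $Z$ we have $dv\otimes dv\in\overline{\mathcal C_1}\setminus\{0\}\subset\mathcal C_4$. So for a large constant $s$,
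$$\nabla^2e^{sv}=s^2e^{sv}\big(dv\otimes dv+s^{-1}\nabla^2v\big)\in\mathcal C_4\quad\text{on }Z.$$
For $u=\delta e^{sv}$, formula (2.2) reads
$$A_{e^{-2u}g}=A_g+\delta\big(\nabla^2e^{sv}+O(\delta)\big).$$
For small $\delta>0$, this lies in $\overline{\mathcal C_4}+\mathcal C_4\subset\mathcal C_4$ on $Z$. It lies in $\mathcal C_{4.05}$ on the compact set $\{R\ge\tau\}$, because $A_g$ does. ∎

*Parts 1 and 2.* These statements are conformally invariant by (1.1). A metric of constant curvature $1$ has $Q=\frac{15}8$ and volume $\omega_M$. A flat metric has $Q=0$ and $\omega_M=0$. Both give equality in (1.2).

By Lemma 11, the following four cases are exhaustive.

- *The class is round.* Part 1 is known [18, 2], and $\lambda_2=\frac{105}{16}$ for the standard metric.
- *The class contains a flat metric.* In that metric $E(\varphi)=\int(\Delta\varphi)^2$, which vanishes only for constants. Part 1 and condition P follow.
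- *The class is not round and contains an admissible metric.* Apply Propositions 7 and 8.
- *The class contains a $4.05$-pinched metric but no admissible metric.* By Proposition 10, inequality (1.2) is strict and condition P holds.

Every two-dimensional space of continuous functions contains a nonzero function vanishing at a given point. So condition P implies $\lambda_2>0$.

*Part 3.* The round case follows from Part 1. Otherwise we use condition P, as in [9].

Take a minimizing sequence with $\max\varphi_i=1$. Since $\|\varphi_i^{-1}\|_{L^6}^2\ge V_g^{1/3}$, the numbers $E(\varphi_i)$ are bounded above. So $\varphi_i$ is bounded in $H^2$. A subsequence converges weakly in $H^2$ and uniformly to some $\varphi\ge0$ with $\max\varphi=1$.

Suppose $\varphi(p)=0$. Then $\varphi\le C\,d(p,\cdot)^{1/2}$, so $\int\varphi^{-6}=\infty$, and Fatou's lemma gives $\|\varphi_i^{-1}\|_{L^6}\to\infty$. Also $\liminf E(\varphi_i)\ge E(\varphi)>0$. Hence $I_g(\varphi_i)\to+\infty$, which is impossible.

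So $\varphi>0$, and it is a minimizer by lower semicontinuity. It solves $P\varphi=c\varphi^{-7}$. Hence it is smooth, and $\varphi^{-4}g$ has constant $Q$-curvature. ∎

## 7. Proof of Theorem 2

**(a)** If $Rc\ge0$, then $|Rc|\le\operatorname{tr}Rc=R$.

**(b)** This case follows from the work of Catino–Djadli [3] and Ge–Lin–Wang [6]. Here is a short proof from the lemmas above. By (2.1),
$$\int Q=\int\tfrac52\sigma_2(g)-\tfrac34|B|^2,$$
so $\int\sigma_2(g)>0$. Since $R>0$, the metric $g$ is $m''$-pinched for some $m''>2$.

Suppose $[g]$ contains no $2$-pinched metric. Apply Lemma 9 with $m'=2$, and put $W_k=A_{h_k}$. By (2.3),
$$-\tfrac12\mathring W(X,X)+\tfrac18|X|^4\ge-\tfrac13|\mathring W|^2$$
for all $W$ and $X$. Since $J>0$ and $\operatorname{tr}W_k>0$, formula (3.7) gives
$$\int\sigma_2(g)\le\int\sigma_2(W_k)+\tfrac13|\mathring W_k|^2=\int\Big(\frac13-\frac{m_k^2}9\Big)(\operatorname{tr}W_k)^2+\frac16F_{m_k}(W_k)^2 .$$
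Because $m_k\ge2$, the right side is at most $o(1)$. This is a contradiction. So $[g]$ contains a $2$-pinched metric, and that metric satisfies $|Rc|\le R$.

**(c)** By (b), it suffices to prove that $R_g>0$. We adapt an observation made by M. Li [15] in dimensions at least five.

Use the notation of [HY], and put $\mathcal K\phi(x)=\int\Gamma(x,y)\phi(y)\,d\mu(y)$. The kernel $H$ is continuous, and positive off the diagonal. Taking $\phi=1$ in (2.4) therefore gives
$$\mathcal K1(x)=1-\tfrac12\int H(x,y)Q(y)\,d\mu(y)\le\theta$$
for some constant $\theta<1$. So $\mathcal K$ has norm at most $\theta$ on $L^\infty$, and its transpose $\mathcal K^*$ has norm at most $\theta$ on $L^1$. If $P\phi=0$, then (2.4) gives $\phi=\mathcal K\phi$. Hence $\ker P=0$.

Define
$$f=\sum_{j\ge0}(\mathcal K^*)^j(Q/2)\in L^1,\qquad v(y)=\int H(x,y)f(x)\,d\mu(x).$$
Then $f\ge0$ and $f-\mathcal K^*f=Q/2$. By (2.4), for every smooth $\phi$,
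$$\int vP\phi=\int f(\mathcal K\phi-\phi)=-\tfrac12\int Q\phi=\int P\phi .$$
Thus $P(v-1)=0$ in distributions, and so $v\equiv1$.

Away from $x$, the function $H_x=H(x,\cdot)$ satisfies
$$\Delta H_x+\tfrac R8H_x=2|\nabla H_x|^2/H_x\ge0.$$
By the standard expansion of $G$, the function $H_x$ is Lipschitz. So the inequality $\Delta H_x+\frac R8H_x\ge0$ holds in distributions on all of $M$. Integrating it against $f(x)\,d\mu(x)$ gives $\Delta v+\frac R8v\ge0$. Since $v\equiv1$, this says $R\ge0$.

Finally, (2.1) gives
$$-\Delta J+\tfrac56J^2=Q+2|B|^2\ge0,$$
and the right side is not identically zero. The strong maximum principle gives $J>0$. ∎
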